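# Exact Implementation of the Deutsch-Jozsa Algorithm for Any Number of Qubits using Strongly Driven Molecular Superpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deutsch-Jozsa algorithm is shown *theoretically* to run with zero error on a single molecule, for any even number $N$ of register levels and with all off-resonant couplings retained. For one initial level and optical driving, two closed-form pulses suffice, and their duration at fixed line spacing and dipole ratio does not depend on $N$. In addition, one real field can produce any unitary transformation of the register exactly, in a time $O(N\log^2N)$. On an evenly spaced register, an explicit Deutsch-Jozsa oracle and the Fourier transform both require a time $\Omega(N/\log^2N)$, however strong the field.

## I. INTRODUCTION

A quantum computer can answer some questions with certainty using far fewer function calls than a classical one. In the Deutsch-Jozsa (DJ) problem [1], a binary function on $N$ inputs is promised to be constant or balanced. One quantum call decides which, whereas a deterministic classical procedure needs $N/2+1$ calls. A few random calls suffice if errors are tolerated, so the large separation depends on the error being zero.

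Vala *et al.* [2] demonstrated the version without a control qubit [3] on eight rovibrational levels of Li$_2$. They used a weak phase-shaped pump and an ionizing probe, averaged an ensemble signal over $10^4$ pulse pairs, and obtained a success probability above 99%. Their description is first order in the field and omits off-resonant coupling. In simulations of a related scheme, Bihary *et al.* [4] found that the distinguishability fell from 90% at $N=4$ to 62% at $N=8$, and that tailoring restored it to at most 89%. Numerically optimized pulses have since been obtained for small molecular registers [5]. Strong-field preparation of wave packets has been treated by approximate analytic inversion [6] and by piecewise adiabatic passage [7].

Reference [2] also set the wider goal of inducing a complete unitary transformation with one shaped pulse. Palao and Kosloff [8] pursued it by optimal control and reported an iteration count growing roughly exponentially with $N$. Factorization into two-level rotations [9] takes order $N^2$ pulses, each long enough to resolve a line, and neglects crosstalk. Constructions with order $N$ steps assume either a separate field for each transition [10] or reversible dynamics together with a selective phase shift [11]. The rigorous time bounds of Refs. [12,13] assume, respectively, control of every level energy or a control operator with nondegenerate spectrum. Neither holds for a large register driven through a few auxiliary levels.

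The present work gives exact solutions of both problems. Let $\Delta$ be the smallest line separation and $n=\lceil\log_2N\rceil$. For comparable transition dipoles, the algorithm runs without error in a time $O(1/\Delta)$. This becomes $O(n/\Delta)$ when counter-rotating terms and a fixed number of spectator levels are included. Every unitary transformation can be produced exactly in a time $O(n^2N/\Delta)$, compared with at least order $N^2/\Delta$ for the approximate line-by-line method. Lower bounds show that the first of these times is optimal up to a constant, and the last up to a power of $n$. To our knowledge these bounds are new. They are theorems about the finite-level model defined below, and no experiment or simulation is reported.

## II. ALGORITHM IMPLEMENTATION

### A. Using Strongly Driven Molecular Superpositions

The molecule has $N\ge2$ register levels $|k\rangle$, $k=0,\dots,N-1$, and $L\ge1$ auxiliary levels. One auxiliary level is the initial state $|g\rangle$, and the others are called spectators. With $\hbar=1$, a real field $\epsilon(t)$ gives the interaction-picture Hamiltonian

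$$H(t)=\epsilon(t)\sum_{j,l}\mu_{jl}\,e^{i\omega_{jl}t}\,|j\rangle\langle l|,\qquad \omega_{jl}=\omega_j-\omega_l. \tag{1}$$

Three assumptions are made.

1. The Hermitian dipole matrix has no diagonal elements and no elements between register levels.
2. The signed frequencies $\omega_{jl}$ of the ordered pairs with $\mu_{jl}\ne0$ are at least $\Delta$ apart.
3. Call a line *usable* if $|\mu_{jl}|\ge\mu_{\min}$, where $\mu_{\min}>0$ is a chosen threshold. Every line $g\leftrightarrow k$ is usable, and usable lines connect every spectator to $g$.

We write

$$\mu_{\max}=\max|\mu_{jl}|,\qquad \kappa=\mu_{\max}/\mu_{\min},\qquad t_0=2\pi/\Delta .$$

For $L=1$ and $\omega_g=0$, Eq. (1) reads

$$H(t)=\epsilon(t)|\mu(t)\rangle\langle g|+\text{h.c.},\qquad |\mu(t)\rangle=\sum_k\mu_{kg}e^{i\omega_kt}|k\rangle. \tag{2}$$

Allowing complex $\epsilon$ in Eq. (2) amounts to the optical rotating-wave approximation for the field $2\,\mathrm{Re}\,\epsilon$. This is the model of Ref. [2] with the off-resonant couplings restored: every frequency component acts on every line.

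The algorithm uses two pulses. The pump takes $|g\rangle$ to

$$|\psi_f\rangle=N^{-1/2}\sum_k(-1)^{f(k)}|k\rangle .$$

The probe is independent of $f$ and takes the uniform superposition $|\psi_0\rangle$ to $|g\rangle$. If both transfers are exact, unitarity gives the final population

$$P_g=|\langle\psi_0|\psi_f\rangle|^2=\begin{cases}1,&f\text{ constant},\\0,&f\text{ balanced}.\end{cases} \tag{3}$$

One measurement of this population then decides the question. As in Ref. [2], the pump merges the first Hadamard rotation with the oracle. Section III B shows how to apply the oracle $U_f=\sum_k(-1)^{f(k)}|k\rangle\langle k|$ as a separate gate.

### B. Pulse-Design Technique

The operator, Hilbert-Schmidt and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

We use the inequality of Montgomery and Vaughan [14]. For real frequencies $\nu_j$ at least $\Delta$ apart and any interval $I$,

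$$(|I|-t_0)\sum_j|z_j|^2\le\int_I\Big|\sum_jz_je^{i\nu_jt}\Big|^2dt\le(|I|+t_0)\sum_j|z_j|^2. \tag{4}$$

An interval of length $2t_0$ is called a *window*. By duality, on any subinterval of a window,

$$\sum_j\Big|\int u(t)e^{i\nu_jt}dt\Big|^2\le3t_0\int|u|^2dt. \tag{5}$$

On a full window, the Gram matrix of the exponentials is at least $t_0$. Any prescribed moments $\int ue^{i\nu_jt}dt=z_j$ are therefore attained by a trigonometric sum, linear in $z$, with

$$\int|u|^2dt\le t_0^{-1}\sum_j|z_j|^2. \tag{6}$$

Such moment constructions are standard in local controllability [15]. The task here is to control the nonlinear terms as $N$ grows.

Call a matrix $X$ *admissible* if it is Hermitian and supported on usable lines. Set

$$\Lambda=9(n+1)\kappa^2L^2 .$$

**Lemma 1.** *Let $X$ be admissible with $\Lambda\|X\|_2\le1$. On any window there is a real field, linear in $X$, whose propagator $U$ satisfies*

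$$\|U-e^{-iX}\|_1\le\Lambda\|X\|_2^2. \tag{7}$$

*Proof.* Prescribe the moment $X_{jl}/\mu_{jl}$ at each $\omega_{jl}$ with $\mu_{jl}\ne0$. The moments at opposite frequencies are complex conjugates, so the real part of the solution (6) is also a solution. Thus $\int H\,dt=X$.

For a subinterval $I$ with propagator $U(I)$, define

$$X(I)=\int_IH\,dt,\qquad Y(I)=U(I)-1+iX(I),\qquad q(I)=3t_0L^2\mu_{\max}^2\int_I\epsilon^2dt .$$

The quantity $q$ is additive. By Eq. (6) and the hypothesis,

$$q(I)\le3\kappa^2L^2\|X\|_2^2,\qquad (3n+1)\sqrt{q(I)}\le1. \tag{8}$$

We first bound $\|U(I)-1\|_2$. The register rows obey

$$\langle k|U(I)-1|l\rangle=-i\sum_{b}\mu_{kb}\int_I\epsilon(t)\,U_{bl}(t)\,e^{i\omega_{kb}t}dt,$$

where $b$ runs over the auxiliary levels. Apply Eq. (5) for fixed $b$ and $l$, use $\sum_l|U_{bl}|^2=1$, and add the $L$ terms by the triangle inequality. The register rows then have total Hilbert-Schmidt norm at most $\sqrt q$.

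The two off-diagonal blocks of a unitary matrix have equal Hilbert-Schmidt norms, so the auxiliary-register block is also bounded by $\sqrt q$. The auxiliary-auxiliary block is bounded by $\|X(I)\|_2+\|Y(I)\|_1$, and $\|X(I)\|_2\le\sqrt q$ by Eq. (5). Hence

$$\|Y(I)\|_1\le\sqrt{q(I)}\quad\Longrightarrow\quad\|U(I)-1\|_2^2\le6q(I). \tag{9}$$

Now bisect the window $n$ times, as in the classical estimate for triangular truncation [16]. We claim that an interval $\ell$ levels above the finest one satisfies

$$\|Y(I)\|_1\le(3\ell+1)\,q(I). \tag{10}$$

For $\ell=0$, use $Y=-\iint_{s<t}H(t)H(s)U(s)\,ds\,dt$. The dipole matrix has at most $3L^2N$ nonzero entries, and $|I|\le2t_0/N$. Therefore

$$\|Y(I)\|_1\le\tfrac12\Big(\int_I\|H\|_2\,dt\Big)^2\le\tfrac32L^2N\mu_{\max}^2|I|\int_I\epsilon^2dt\le q(I).$$

If $I$ consists of $I_1$ followed by $I_2$, then

$$Y(I)=Y(I_1)+Y(I_2)+[U(I_2)-1][U(I_1)-1].$$

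By the induction hypothesis and Eq. (8), Eq. (9) applies to both halves. The last term thus has trace norm at most $6\sqrt{q(I_1)q(I_2)}\le3q(I)$, which proves Eq. (10).

Finally, $\|e^{-iX}-1+iX\|_1\le\|X\|_2^2/2$. Adding Eq. (10) for the full window gives Eq. (7). ∎

A *rotation* is a matrix $e^{-iX}$ with $X$ admissible and $\|X\|_2^2\le\pi^2/2$. The *cost* of a product of rotations is $S=\sum_j\|X_j\|_2^2$. Split each rotation into $M\ge3\Lambda$ equal parts and apply Lemma 1 in consecutive windows. Trace-norm errors add under products of unitaries. A product of $p$ rotations is therefore reproduced with

$$\text{duration }2pMt_0,\qquad\text{trace-norm error}\le\Lambda S/M. \tag{11}$$

The true propagator depends continuously on the $X_j$.

For a register vector $x$, a spectator $b$ and a complex number $z$, define

$$R(x)=e^{-i(|x\rangle\langle g|+\text{h.c.})},\qquad R_b(z)=e^{-i(z|b\rangle\langle g|+\text{h.c.})},\qquad \|x\|,|z|\le\pi/2 .$$

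The first is one rotation, of cost $2\|x\|^2$. The second is a product of at most $2L-1$ rotations that depend continuously on $z$. To see this, take a shortest usable path from $g$ to $b$. It contains at most one register level, so it has at most $L$ lines. Conjugating a rotation on its first line by complete transfers along the remaining lines gives $R_b(z)$.

**Lemma 2.** *Every $W\in SU(N+L)$ is a product of at most $6N+1+c_L$ rotations, of cost at most $140\|W-1\|_1+c_L$. The constant $c_L$ depends only on $L$, and $c_1=0$.*

*Proof.* Let $w$ be a unit register vector. Use Pauli matrices in the plane of $w$ and $g$, with $\sigma_z=|w\rangle\langle w|-|g\rangle\langle g|$. In this plane

$$R(\alpha w)R(-i\alpha w)=\cos^2\alpha-i\sin^2\alpha\,\sigma_z-i\sin\alpha\cos\alpha\,(\sigma_x+\sigma_y).$$

Given $0\le\theta\le\pi/2$, choose $\alpha\in[0,\pi/2]$ with $\sin^2\alpha=\sin\theta/(\sin\theta+\cos\theta)$, so that $\sin^2\alpha\le\theta$. Multiplication on the right by $e^{i\theta\sigma_z}$ makes the diagonal positive. The result is therefore some $R(x')$ with $\sin\|x'\|=\sqrt2\sin\alpha\cos\alpha$, and

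$$e^{-i\theta\sigma_z}=R(-x')R(\alpha w)R(-i\alpha w). \tag{12}$$

Since $\beta\le(\pi/2)\sin\beta$ on $[0,\pi/2]$, the cost is at most $2\pi^2\theta$. Starting from the opposite order of the two rotations gives negative $\theta$. All three generators are continuous in $\theta$ and vanish at $\theta=0$. Two applications cover $|\theta|\le\pi$, at cost at most $2\pi^2|\theta|$.

Let $L=1$ and $D=\|W-1\|_1$. Choose $x_0$ so that $R(x_0)|g\rangle$ equals $W|g\rangle$ up to a phase. Then $\|x_0\|\le\pi D/2$, and

$$W=R(x_0)\,(V\oplus e^{i\varphi}),\qquad\|V-1\|_1\le(1+\pi)D .$$

As in Refs. [10,11], decompose $V$ into eigenvectors $w_m$, with eigenvalues $e^{-i\theta_m}$ and $|\theta_m|\le\pi$. Because $\det W=1$, the product of the $N$ corresponding matrices $e^{-i\theta_m\sigma_z}$ is $V\oplus e^{i\varphi}$. Moreover, $\sum|\theta_m|\le(\pi/2)\|V-1\|_1$. The total cost is at most $[\pi^2/2+\pi^3(1+\pi)]D\le140D$.

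For $L>1$, treat the spectator columns $W|b\rangle$ in turn. Collect the column into $g$ with one $R(x)$ and one $R_{b'}(z)$ for each untreated spectator $b'$. Then move it to $|b\rangle$, with the correct phase, by $R_b(z)$ with $|z|=\pi/2$. Columns already treated are unchanged. The number of rotations used, their cost and the change in $D$ are all bounded in terms of $L$. The remaining matrix fixes every spectator, so the case $L=1$ applies to it. ∎

## III. THEORETICAL RESULTS

### A. The Algorithm with Zero Error

**Result 1.** *For every unit register vector $\psi$, bounded fields of duration $T$ realize the transfers $g\to\psi$ and $\psi\to g$ exactly, in each of the following cases.*

*(a) For Eq. (2) with complex $\epsilon$, the fields are given in closed form, and*

$$T=(2m+4)\,t_0,\qquad m=\big\lceil\tfrac32\kappa^2\ln(3\kappa^2)\big\rceil .$$

*In particular, $T=8t_0$ for equal dipoles, whatever the value of $N$.*

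*(b) For Eq. (1) with real $\epsilon$ and any $L$, one can take $T=O(L^6\kappa^2n\,t_0)$.*

*Hence Eq. (3) holds exactly for every even $N$.*

The inverse of a propagator is generated by $-H(-t)$. This is a model of the same kind with all energies negated, so it suffices to construct $g\to\psi$.

*Proof of (a).* Write the state as $a(t)|g\rangle+|c(t)\rangle$. Following Ref. [6], take the product $u=-i\epsilon a$ as the design variable. The Schrödinger equation becomes

$$|\dot c\rangle=u\,|\mu(t)\rangle,\qquad a^*\dot a=-u^*\langle\mu(t)|c\rangle. \tag{13}$$

Suppose $u$ drives $c$ from $0$ to $\psi$ with $\|c(t)\|<1$ for all $t<T$. Differentiation shows that Eq. (13) is then solved by

$$a(t)=\sqrt{1-\|c\|^2}\,\exp\left[-i\int_0^t\frac{\mathrm{Im}\,(u^*\langle\mu|c\rangle)}{1-\|c\|^2}\,ds\right],\qquad\epsilon=\frac{iu}{a}. \tag{14}$$

It remains to keep $\|c\|$ below 1, and to keep $\epsilon$ bounded as $a\to0$. We construct $u$ backward in time over $m+2$ windows.

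Consider a window ending at $t_e$, with required final value $c(t_e)=\xi$. Set

$$u=\gamma(t)y(t),\qquad y(t)=\langle\mu(t)|\xi\rangle,\qquad0\le\gamma(t)\le\gamma_0=\frac1{3t_0\mu_{\max}^2}.$$

Then $c(t)=\xi-d(t)$ with $d(t)=\int_t^{t_e}u|\mu\rangle ds$. Put $F(t)=\int_t^{t_e}\gamma|y|^2ds$. We have $\langle\xi|d\rangle=F$, and Eq. (5) gives $\|d\|^2\le F$. Thus

$$\|c(t)\|^2\le\|\xi\|^2-F(t). \tag{15}$$

*Last window.* Take $\xi=\psi$ and $\gamma=\gamma_0(T-t)/(2t_0)$. The analytic function $y$ is not identically zero, by Eq. (4). So $F(t)>0$ and $\|c(t)\|<1$ for $t<T$. If $y$ vanishes to order $p\ge0$ at $T$, then $\gamma|y|$ and $\sqrt F$ both vanish to order exactly $p+1$. Hence $|\epsilon|\le\gamma|y|/\sqrt F$ is bounded.

*The preceding $m$ windows.* Take $\gamma=\gamma_0$. Equation (15) keeps $\|c\|$ below 1. The initial value in such a window is $(1-\gamma_0G)\xi$, where by Eq. (4)

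$$G=\int|\mu(t)\rangle\langle\mu(t)|\,dt,\qquad t_0\mu_{\min}^2\le G\le3t_0\mu_{\max}^2 .$$

Each step backward multiplies the norm by at most $1-1/(3\kappa^2)$. After $m$ steps the required vector satisfies $\|\xi\|^2<1/(3\kappa^2)$.

*First window.* Take $u=\langle\mu(t)|G^{-1}|\xi\rangle$. This drives $c$ from $0$ to $\xi$, with $\int|u|^2dt\le\|\xi\|^2/(t_0\mu_{\min}^2)$. By Eq. (5), $\|c(t)\|^2\le3\kappa^2\|\xi\|^2<1$ throughout.

The field (14) is therefore bounded, and by continuity the state at time $T$ is $\psi$. ∎

*Proof of (b).* In the full Hilbert space, consider the real ball

$$\mathcal B=\{v:\ \mathrm{Re}\langle\psi|v\rangle=0,\ \|v\|\le1/2\},\qquad\phi(v)=\sqrt{1-\|v\|^2}\,\psi+v .$$

The register part of $\phi(v)$ has norm at least $\sqrt3/2$, so its direction $w$ is continuous in $v$. Ideal rotations prepare $\phi(v)$ from $g$ in three steps:

1. One $R_b(z_b)$ for each spectator deposits the required amplitude on $b$.
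2. $R(i\pi w/2)$ moves the remaining amplitude from $g$ to $w$.
3. A rotation $R(zw)$ returns the required complex amplitude to $g$.

This uses at most $2L^2$ rotations, all continuous in $v$, at cost at most $\pi^2L^2$. Take $M=\lceil20L^2\Lambda\rceil$ in Eq. (11). The true final state $\Phi(v)$ is then continuous in $v$ and satisfies $\|\Phi(v)-\phi(v)\|\le1/2$.

Let $\Pi$ be the real-orthogonal projection onto the hyperplane $\mathrm{Re}\langle\psi|v\rangle=0$. The map

$$v\mapsto v-\Pi\Phi(v)=\Pi[\phi(v)-\Phi(v)]$$

sends $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point. There $\Pi\Phi=0$, so $\Phi=\pm\psi$. The sign is positive because $\mathrm{Re}\langle\psi|\Phi\rangle\ge(\sqrt3-1)/2$. The duration is at most $4L^2Mt_0$. ∎

The exact pumps depend nonlinearly on $f$. If the pump must be linear in the signs $(-1)^{f(k)}$, as it is in Ref. [2], apply Eq. (11) to the single rotation $R(i\pi\psi_f/2)$ and keep the exact probe. The single-shot error probability is then at most $(\pi^2\Lambda/2M)^2$. Any fixed error level therefore needs a duration that grows only linearly with the number of qubits.

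### B. The Oracle and Other Complete Transformations

The Hamiltonian (1) is traceless, so its propagators lie in $SU(N+L)$. Any register unitary, including $U_f$, extends to this group by a compensating phase on $g$. The fidelity is defined as $\mathcal F=|\mathrm{tr}\,W^\dagger U|/(N+L)$.

**Result 2.** *Every $W\in SU(N+L)$ is exactly the propagator of Eq. (1) for a bounded real field of duration*

$$T\le C_L\,\kappa^2n^2N\,t_0,$$

*where $C_L$ depends only on $L$. For $L=1$, an explicit construction with $r$ iterations gives $\mathcal F\ge1-2^{1-r}$ in a time $O(r\kappa^2nNt_0)$.*

*Proof.* Constants in this proof depend only on $L$. We use a small constant $\rho$, fixed below, and $M=\lceil K\Lambda\rceil$, where $K$ is a large constant chosen after $\rho$.

*Contraction.* Let $U_r$ be the true propagator after $r$ sweeps, with $U_0=1$. Put $W_r=WU_r^\dagger$ and $D_r=\|W_r-1\|_1$. The next sweep factorizes $W_r$ by Lemma 2 and applies the field of Eq. (11). By unitary invariance of the norm, $D_{r+1}$ equals the error of that sweep. For large $K$,

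$$D_{r+1}\le\frac{140D_r+c_L}{K}\le\frac{D_r}2+\frac\rho{16}.$$

Since $D_0\le2(N+L)$, we reach $D_r\le\rho/4$ after $n+O(1)$ sweeps. Each lasts $O(\kappa^2nNt_0)$. For $L=1$ the additive term is absent, and $\mathcal F\ge1-D_r/(N+1)$ gives the second statement.

*Exact final sweep.* Let $A$ be traceless and Hermitian, with $\|A\|_1\le\rho\le1$. Write its register block as $A_+-A_-$, the difference of its positive and negative parts, and put $x_{k,\pm}=A_\pm^{1/2}|k\rangle$. Then $A$ is the sum of the following generators.

- The $2N$ terms $\pm(|x_{k,\pm}\rangle\langle x_{k,\pm}|-\|x_{k,\pm}\|^2|g\rangle\langle g|)$. Equation (12) exponentiates each of them, and $\sum\|x_{k,\pm}\|^2\le\|A\|_1$.
- The terms $A_{bb}(|b\rangle\langle b|-|g\rangle\langle g|)$ for the spectators. These are exponentiated by Eq. (12) with $R_b$ in place of $R$.
- The couplings of $g$ to the register and to each spectator. Their exponentials are $R(x)$ and $R_b(z)$.
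- The couplings of each spectator $b$ to the register and to the other spectators. Their exponentials are conjugates of $R(x)$ and $R_{b'}(z)$ by $R_b(\pi/2)$.

Let $Q(A)$ be the product of these exponentials in a fixed order. It consists of $O(N)$ rotations and has cost $O(1)$. Every rotation is continuous in $A$. This includes points where some $x_{k,\pm}$ vanishes, because the generators in Eq. (12) then tend to zero.

The trace norms of the listed generators sum to $O(\|A\|_1)$. The second-order remainder formula used in Lemma 1 therefore gives $\|Q(A)-1+iA\|_1=O(\rho^2)$. By Eq. (11), the true propagator $U(A)$ is continuous and satisfies

$$\|U(A)-1+iA\|_1\le C(\rho^2+1/K).$$

If $U$ is special unitary and $\|U-1\|_1\le1/2$, its principal logarithm is traceless and $\|\log U-(U-1)\|_1\le\|U-1\|_1^2$. Choosing first $\rho$ small and then $K$ large, we obtain

$$\|i\log U(A)-A\|_1\le\rho/2,\qquad\|i\log W_r\|_1\le\rho/2 .$$

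The continuous map $A\mapsto A-i\log U(A)+i\log W_r$ thus preserves the ball of traceless Hermitian matrices with $\|A\|_1\le\rho$. At a Brouwer fixed point, $U(A)=W_r$, and the total propagator is $W_rU_r=W$. ∎

Each explicit sweep requires one diagonalization and one propagation of the Schrödinger equation. For $L=1$, eight sweeps give $\mathcal F>0.99$ for every $N$. This may be compared with the exponentially growing iteration count reported in Ref. [8].

### C. Limits on the Duration

**Result 3.** *Let $N=2^n$, and allow any integrable complex field in Eq. (2).*

*(a) Let $B=\max\omega_k-\min\omega_k$. If every constant or balanced $\psi_f$ can be prepared from $g$ within a time $T$, then $T\ge N/(eB)$.*

*(b) Let $\omega_k=\omega_0+k\Delta$, with equal dipoles. Let $V$ be either the Fourier transform in the level basis, or the oracle of the balanced function $f(k)=\lfloor k/2\rfloor\bmod2$. For large $n$, reaching $V$ with $\mathcal F\ge0.99$ requires*

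$$T\ge c\,Nt_0/n^2,$$

*with an absolute constant $c>0$. This remains true if $V$ is preceded or followed by any free evolution, and for any phase on $g$.*

*Proof of (a).* In the frame rotating at the central frequency, the Hamiltonian is $H_c+[\tilde\epsilon(t)|\mu(0)\rangle\langle g|+\text{h.c.}]$. Here $H_c$ acts on the register and $\|H_c\|=B/2$. The control term preserves every subspace that contains $g$ and $\mu(0)$.

Expand the evolution of $g$ in powers of $H_c$, treating the control exactly, and put $r=N/2$. For every field, the terms of order below $r$ lie in

$$\mathrm{span}\{g,\ \mu(0),\ H_c\mu(0),\dots,H_c^{r-1}\mu(0)\}.$$

The remainder has norm at most $(BT/2)^r/r!$.

The $N$ linear Boolean functions are constant or balanced, and their states form an orthonormal basis of the register, in this frame as well. One of them has squared projection at most $r/N=1/2$ on the span. Hence $(BT/2)^r/r!\ge1/\sqrt2$. Using $r!\ge\sqrt2\,(r/e)^r$ gives $T\ge N/(eB)$. ∎

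*Proof of (b).* The idea resembles crossing arguments for one-tape machines [17]. In each half period, only $O(n^2)$ dimensions can be exchanged between the two halves of the wave-packet orbit, whereas $V$ exchanges order $N$.

Set $\Delta=1$ and absorb $\omega_0$ into the phase of $\epsilon$. Define

$$|m(t)\rangle=N^{-1/2}\sum_ke^{ikt}|k\rangle,\qquad P=\frac N{2\pi}\int_0^\pi|m(t)\rangle\langle m(t)|\,dt .$$

Then $0\le P\le1$, $P_{kk}=1/2$ and $|P_{k,k+1}|=1/\pi$. Up to diagonal phases, $P$ is the prolate matrix $\sin[\pi(k-l)/2]/[\pi(k-l)]$. Theorem 1 of Ref. [18] states that, for $0<\delta<1/2$, this matrix has at most

$$2\Big\lceil\frac1{\pi^2}\ln(4N)\ln\frac4{\delta(1-\delta)}\Big\rceil$$

eigenvalues in $(\delta,1-\delta)$. Take $\delta=N^{-16}$, so that this number is $O(n^2)$. If $\Pi_0$ projects on the register eigenvectors with eigenvalue at most $\delta$, then

$$\|P-(1-\Pi_0)\|_1=O(n^2). \tag{16}$$

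*One half period.* Let $\chi$ be a unit vector in the range of $\Pi_0$, and put $y(t)=\langle m(t)|\chi\rangle$. Then $\int_0^\pi|y|^2dt\le2\pi\delta$ and $|\ddot y|\le N^2$. Apply Taylor's formula on a subinterval of length $h=N^{-4}$, and use the equivalence of norms on linear polynomials. Throughout $[0,\pi]$ this gives

$$|y|+h|\dot y|\le C\big(\sqrt{\delta/h}+N^2h^2\big)=O(N^{-6}).$$

The vector $\zeta(t)=\chi-y(t)m(t)$ satisfies $H(t)\zeta(t)=0$ for every field. Hence $d(U^\dagger\zeta)/dt=U^\dagger\dot\zeta$, where $\|\dot\zeta\|\le N|y|+|\dot y|=O(N^{-2})$. The propagator $U'$ of any subinterval of $[0,\pi]$ therefore obeys $\|(U'-1)\Pi_0\|=O(N^{-2})$.

By unitarity, $\|\Pi_0(U'-1)\|$ has the same value, so $\|[U',\Pi_0]\|_1=O(1/N)$. Equation (16) then gives $\|[U',P]\|_1=O(n^2)$. On $[\pi,2\pi]$ the same argument applies to $1-|g\rangle\langle g|-P$ and yields the same bound. Summing over half periods, the full propagator satisfies

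$$\|[U,P]\|_1\le Cn^2(T+1). \tag{17}$$

*The oracle.* Including a free evolution for a time $s$, the register entries of $V$ are proportional to $v_k=e^{-iks}(-1)^{f(k)}$. Thus $|v_{k+1}-v_k|^2=2-2(-1)^k\cos s$, and two consecutive terms sum to 4. Since $\|[V,P]\|=\|[V,P-\frac12]\|\le1$,

$$\|[V,P]\|_1\ge\|[V,P]\|_2^2\ge\frac2{\pi^2}\sum_{k=0}^{N-2}|v_{k+1}-v_k|^2\ge\frac{4(N-2)}{\pi^2}.$$

*The Fourier transform.* Here $V^\dagger|k\rangle$ equals $|m(t_k)\rangle$ up to a phase, with the $t_k$ evenly spaced around the circle. The function $\langle m(t)|P|m(t)\rangle$ is the Fejér mean of the indicator of $[0,\pi]$. It converges to that indicator uniformly away from the endpoints. Therefore

$$\|[V,P]\|_1=\|VPV^\dagger-P\|_1\ge\sum_k\big|\langle m(t_k)|P|m(t_k)\rangle-\tfrac12\big|=\big(\tfrac12-o(1)\big)N .$$

*Finite fidelity.* If $\mathcal F\ge0.99$, a choice of global phase gives $\|U-V\|_2^2\le0.02(N+1)$. It follows that

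$$\|[U-V,P]\|_1\le\|U-V\|_1\le0.15(N+1).$$

For both targets and large $N$, we conclude that $\|[U,P]\|_1\ge N/5$. Comparison with Eq. (17) proves the claim. ∎

## IV. DISCUSSION AND CONCLUSIONS

The molecular DJ algorithm of Ref. [2] has been extended, in theory, from eight levels and an averaged weak-field signal to any even number of levels, one molecule and zero error. For bounded $\kappa$ and $B=O(N\Delta)$, Result 3(a) shows that the duration in Result 1(a) is optimal up to a constant.

For a sense of scale, the 50–60 levels within 1700 cm$^{-1}$ envisaged in Ref. [2] have a mean spacing near 30 cm$^{-1}$. An idealized register with that spacing and equal dipoles has $t_0\approx1.1$ ps and needs two pulses of about 9 ps. The coherence time reported for Li$_2$ exceeds 5 ns. Uneven spacings and dipoles lengthen the pulses through $\Delta$ and $\kappa$.

Results 2 and 3 determine the worst-case time for a complete transformation to be $2^nt_0$, up to powers of $n$. A single shaped field can indeed produce any transformation, as Ref. [2] proposed. On the evenly spaced register with one auxiliary level, however, it needs exponential time even for the Fourier transform, which has a polynomial-size circuit. The same holds for the oracle in Result 3(b), which is a phase flip of a single qubit. Merging the oracle with the state preparation is thus exponentially faster there than applying it as a gate.

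Several limitations remain. The bandwidth grows with $N$ and the pump is computed from the whole function table, so no exponential advantage over classical hardware is claimed. The model assumes known energies and dipoles, a definite initial sublevel and a definite field amplitude at the molecule. It omits ionization and decoherence. The fields of Result 1(a) and the contraction sweeps are explicit, whereas exactness in Results 1(b) and 2 is an existence statement with large, unoptimized constants. Closing the gap between $N/n^2$ and $Nn^2$ is left open.
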